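\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Mbar}{\overline{M}}
\newcommand{\lsm}{\lambda_{\mathrm{small}}}
\newcommand{\lbig}{\lambda_{\mathrm{big}}}
\DeclareMathOperator{\Hdg}{Hdg}
\DeclareMathOperator{\tr}{tr}

\newtheorem{Thm}{Theorem}[subsection]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}

\begin{document}

\title{Small Quantum Cohomology and Atoms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the generic decomposition of big quantum cohomology is attained on any graded space of parameters that contains the divisors and generates the cohomology ring. In particular, small quantum cohomology computes the atoms of every smooth projective threefold. We settle the case of the blow-up formula for small quantum cohomology left open by B\"ohning, von Bothmer and Su'a, and show that $\Mbar_{0,n}$ and all rational threefolds with $b_3=0$ have generically semisimple small quantum cohomology.
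\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is a problem raised by B\"ohning, von Bothmer and Su'a \cite{BBS}: to what extent can the atoms of a smooth projective variety $X$ be replaced by the local factors of its small quantum cohomology?

Atoms were introduced by Katzarkov, Kontsevich, Pantev and Yu \cite{KKPY}. They are the pieces into which big quantum cohomology splits at a generic Hodge class, and they obstruct rationality because of Iritani's blow-up formula \cite{Ir}. Their definition involves Gromov--Witten invariants with arbitrarily many insertions. What can be computed in practice is the small product, which involves only three insertions; see for instance \cite{AC+,BGKM}. A local factor of the small ring may split in the big one, and this happens for the intersection of two quadrics in $\PP^6$.

Splitting has been excluded in several situations, such as very general cubic fourfolds \cite{KKPY} and certain conic bundles \cite{CKPZ}. A sufficient condition of a more general kind, formulated through cyclicity, is discussed in \cite{BGKM}. We prove the following:
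\emph{if the Hodge classes of $X$ are generated by divisors, then no local factor of the small quantum cohomology splits in big quantum cohomology.}
Here, and throughout, the Novikov variables are generic. The hypothesis holds for every threefold, and it allows factors that need any number of generators. Theorem \ref{main} is a version for arbitrary $X$, in which the divisors are replaced by a generating set of the cohomology ring.

Under the same hypothesis, the big product can be reconstructed from the small one \cite{KM,HM}. Reconstruction alone does not control multiplicities, which can indeed jump at special values of the Novikov variables \cite{OT}. Our proof uses Hamiltonian flows on the spectral cover, and these move the Novikov variables.

The authors of \cite{BBS} test a small version of Iritani's formula on the blow-up of $X$ along a subvariety $Z$. They confirm it in several examples, and disprove it in one where the map $N_1(Z)\to N_1(X)$ on curve classes has a kernel. The case where this map is injective is left open. We show that the formula is always true in dimension at most three, and true in any dimension if the map is injective and the Hodge classes of $X$ and $Z$ are generated by divisors (Theorem \ref{smallblowup}). Injectivity by itself is not enough, even for Fano fourfolds (Theorem \ref{counter}).

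Generic semisimplicity of the small ring was established by explicit computation for del Pezzo surfaces and for many Fano threefolds in \cite{BM,Ci}. We obtain it for all rational threefolds with $b_3=0$, and for the moduli spaces $\Mbar_{0,n}$.

\section{Definitions and Notation}

Let $X$ be a connected smooth projective variety over $\C$. A class in $H^{2d}(X,\C)$ is said to have degree $d$. Fix a graded subspace $H\subset H^{\mathrm{ev}}(X,\C)$ that contains $1$, $c_1(X)$ and an ample class. Put $D=H\cap H^2(X,\C)$, and let $\Gamma$ be the image of $H_2(X,\Z)$ in the dual of $D$. For $\gamma\in\Gamma$ and $k\ge2$, the genus zero Gromov--Witten invariants define operations $m_\gamma$ by
\[
\int_X m_\gamma(a_1,\dots,a_k)\cup b=\sum_{\beta\mapsto\gamma}\langle a_1,\dots,a_k,b\rangle_\beta .
\]
We assume that $H$ is closed under these operations. The \emph{standard choices} are $H^{\mathrm{ev}}(X,\C)$, the complex span $\Hdg(X)$ of the rational Hodge classes, and the invariants in either space of a finite group of automorphisms.

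Choose a homogeneous basis $\phi_0=1,\phi_1,\dots,\phi_N$ of $H$, with degrees $d_i$. Let $R$ be the ring of formal series over $\C$ in monomials $Q^\gamma$, with $\gamma$ effective, and in variables $t_i$, one for each $i$ with $d_i\ge2$. It is a domain, as $\Gamma$ is torsion-free. With $t=\sum t_i\phi_i$, the big quantum product on $H\otimes R$ is
\[
a\star b=\sum_{\gamma}\sum_{k\ge0}\frac{Q^\gamma}{k!}\,m_\gamma(a,b,\underbrace{t,\dots,t}_{k}).
\]
It is homogeneous for $\deg Q^\gamma=c_1(X)\cdot\gamma$ and $\deg t_i=1-d_i$. The Euler field is
\[
\cE=c_1(X)+\sum_{d_i\ge2}(1-d_i)t_i\phi_i .
\]

For $1\le i\le N$ define commuting derivations $\partial_i$ of $R$. If $d_i\ge2$, set $\partial_i=\partial/\partial t_i$. If $d_i=1$, set $\partial_iQ^\gamma=(\phi_i\cdot\gamma)Q^\gamma$ and $\partial_it_j=0$. Let $C_i$ be the matrix of $\phi_i\star$. Associativity, the symmetry of the invariants and the divisor axiom give
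\begin{equation}\label{flat}
[C_i,C_j]=0,\qquad \partial_iC_j=\partial_jC_i .
\end{equation}

Now let $V$ be a graded subspace with $D\subset V\subset H^{>0}$. We arrange that $\phi_1,\dots,\phi_m$ is a basis of $V$. Put $R_V=R/(t_{m+1},\dots,t_N)$, let $K_V$ be an algebraic closure of its field of fractions, and let $A_V$ be the algebra $(H\otimes K_V,\star)$.

\begin{Def}
The \emph{type} of a finite commutative algebra over a field is the partition formed by the lengths of its geometric points. We write $\lambda_V$ for the type of $A_V$. For $V=D$ we call it $\lsm(X)$, and for $V=H^{>0}$ we call it $\lbig(X)$.
\end{Def}

The type is unchanged by field extensions. In a finite flat family over a domain, the generic type refines the type of every fibre. Semisimplicity means that all parts are equal to $1$.

For $H=\Hdg(X)$, the partition $\lbig(X)$ lists the number of independent Hodge classes in each Hodge atom of \cite{KKPY}. (Atoms are defined by the eigenvalues of $\cE\star$; Lemma \ref{euler} shows that this makes no difference.) When the Hodge classes are algebraic, $\lsm(X)$ is the \emph{small atomic decomposition} of \cite{BBS}. The multiplicities of the eigenvalues of $c_1(X)\star$ on $A_D$ form their \emph{naive atomic decomposition}.

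\section{Atoms and generators of cohomology}

\subsection{Motivation}

As $V$ grows, the partition $\lambda_V$ can only become finer. To compute atoms, one needs to know when it has stopped changing. The answer can be read off from the cup product.

\begin{Thm}\label{main}
Assume that $V$ generates $H$ under the cup product or, more generally, that $V$ generates the $K_V$-algebra $A_V$. Then
\[
\lambda_V=\lbig(X),
\]
and this partition also gives the multiplicities of the eigenvalues of $\cE\star$ on $A_V$.
\end{Thm}

The first hypothesis implies the second. Indeed, choose monomials in $\phi_1,\dots,\phi_m$ whose cup products form a basis of $H$. The determinant of the corresponding quantum products has non-zero constant term.

\begin{Cor}\label{smallbig}
We have $\lsm(X)=\lbig(X)$, and both are given by the eigenvalues of small quantum multiplication by $c_1(X)$, in each of the following cases:
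\begin{enumerate}
\item $\dim X\le3$, and $H$ is any of the standard choices.
\item $X$ is a smooth complete intersection of ample divisors in a smooth projective toric variety, $H=\Hdg(X)$, and the Hodge classes in the middle cohomology come from the toric variety. (The last condition is empty if $\dim X$ is odd.)
\end{enumerate}
\end{Cor}

\begin{proof}
Apply the hard Lefschetz theorem to an ample class in $H$. It shows that $D$ generates $H$ once it does so up to the middle cohomology. In (1) there is nothing left to check. In (2) we use the Lefschetz hyperplane theorem and the fact that divisors generate the cohomology of the toric variety.
\end{proof}

\subsection{More notation}

Write $K=K_V$ and $\cO=K[[t_{m+1},\dots,t_N]]$. Then $R$ is a subring of $\cO$. The derivations $\partial_1,\dots,\partial_m$ of $R_V$ extend uniquely to $K$, and we let them act on $\cO$ coefficientwise. Together with $\partial_k=\partial/\partial t_k$ for $k>m$, we get commuting derivations of $\cO$ for which \eqref{flat} holds.

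Let $\cA=(H\otimes\cO,\star)$. Its closed fibre is $A_V$, and its generic fibre has type $\lbig(X)$. Since $\cO$ is a complete local ring, each local factor $B$ of $A_V$ lifts to a direct factor $\cB$ of $\cA$. It is free over $\cO$ of rank $\dim_KB$.

The polynomial ring $P=\cO[y_1,\dots,y_N]$ maps onto $\cA$ by $y_i\mapsto\phi_i$. It carries the Poisson bracket
\[
\{f,g\}=\sum_{i=1}^N\Bigl(\frac{\partial f}{\partial y_i}\,\partial_ig-\frac{\partial g}{\partial y_i}\,\partial_if\Bigr),
\]
where $\partial_i$ acts on the coefficients.

\subsection{Two properties of the spectral cover}

The first property goes back to Givental and Kim \cite{GK}. Hertling, Manin and Teleman \cite{HMT} showed that it characterizes F-manifolds. We give a proof over our base ring.

\begin{Thm}\label{poisson}
Let $\cB$ be a direct factor of $\cA$, and let $I$ be the kernel of $P\to\cB$. Then $\{I,I\}\subset I$.
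\end{Thm}

\begin{proof}
Suppose first that $\cB=\cA$. By \eqref{flat}, the operators $\nabla_i=z\partial_i+C_i$ on $M=H\otimes\cO[z]$ commute. For $f=\sum f_\alpha y^\alpha\in P$ put $\hat f=\sum f_\alpha\nabla^\alpha$. On $M/zM=\cA$, this operator is multiplication by the image of $f$. Since $[\nabla_i,u]=z\,\partial_iu$ for $u\in\cO$, we have
\[
[\hat f,\hat g]\equiv z\,\widehat{\{f,g\}}\pmod{z^2}.
\]
If $f,g\in I$, then $\hat f$ and $\hat g$ map $M$ into $zM$, so their commutator maps $M$ into $z^2M$. Hence $\{f,g\}\in I$.

In general, lift the idempotent of $\cB$ to an element $e\in P$. For $f,g\in I$, the elements $ef$ and $eg$ vanish in $\cA$, and therefore so does $\{ef,eg\}$. This bracket is congruent to $e^2\{f,g\}$ modulo $(f,g)$, and $e\equiv1$ modulo $I$.
\end{proof}

The second property is the familiar fact that the eigenvalues of $\cE\star$ are generating functions for the sheets of the spectral cover.

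\begin{Lem}\label{euler}
Every $K$-algebra homomorphism $\chi\colon A_V\to K$ satisfies $\partial_i\chi(\cE)=\chi(\phi_i)$ for $1\le i\le m$.
\end{Lem}

\begin{proof}
Write $\cE=\sum\cE^j\phi_j$ and $U=\sum\cE^jC_j$, and let $\mu\phi_j=d_j\phi_j$. The derivation $\sum\cE^j\partial_j$ multiplies a homogeneous series by its degree. So homogeneity of the product reads $\sum_j\cE^j\partial_jC_i=d_iC_i+[C_i,\mu]$. With \eqref{flat} we get
\[
\partial_iU=(1-d_i)C_i+\sum_j\cE^j\partial_jC_i=C_i+[C_i,\mu].
\]
Let $\pi$ be the projector onto the local factor at $\chi$, and $\ell$ its rank. It commutes with $U$ and $C_i$, so $\tr(\pi[C_i,\mu])=0$. Differentiating $\pi^2=\pi$ shows that $\partial_i\pi$ is off-diagonal with respect to $\pi$, so $\tr((\partial_i\pi)U)=0$. Therefore
\[
\ell\,\partial_i\chi(\cE)=\partial_i\tr(\pi U)=\tr(\pi C_i)=\ell\,\chi(\phi_i).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{main}}

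The argument treats one local factor at a time.

\begin{Lem}\label{section}
Let $B$ be a local factor of $A_V$ that is generated by the image of $V$. Then the projection $\cB\to B$ has a section $\sigma\colon B\to\cB$ which is a ring homomorphism.
\end{Lem}

We do not claim that $\sigma$ is $K$-linear. Let us deduce the theorem before proving the lemma.

Let $\mathfrak m$ be the maximal ideal of $B$, and $\mathfrak n\subset\cB$ the ideal generated by $\sigma(\mathfrak m)$. Since $\mathfrak m$ is nilpotent, so is $\mathfrak n$. The closed fibre of the finite $\cO$-module $\cB/\mathfrak n$ is $B/\mathfrak m=K$. Nakayama's lemma gives
\[
\cB=\cO\cdot1+\mathfrak n .
\]
Thus the geometric generic fibre of $\cB$ has exactly one point, and its length is $\dim_KB$. If $V$ generates $A_V$, this applies to every factor, and $\lambda_V=\lbig(X)$.

Moreover, two different homomorphisms $A_V\to K$ then differ on $V$. By Lemma \ref{euler} they differ on $\cE$. This proves the last assertion of the theorem.

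\begin{proof}[Proof of the lemma]
By Nakayama's lemma, $\phi_1,\dots,\phi_m$ generate $\cB$ as an $\cO$-algebra. So for every $k>m$, the kernel $I$ of $P\to\cB$ contains an element of the form
\[
f_k=y_k-g_k(y_1,\dots,y_m),\qquad g_k\in\cO[y_1,\dots,y_m].
\]
By Theorem \ref{poisson}, the derivation $\{f_k,\cdot\,\}$ of $P$ preserves $I$. It induces a derivation $\xi_k$ of $\cB$, and for $l>m$ we have
\begin{equation}\label{dual}
\xi_k(t_l)=\frac{\partial f_k}{\partial y_l}=\delta_{kl}.
\end{equation}

We integrate these derivations by the Taylor series used in Zariski's lemma \cite{Za}. The ring $\cB$ is finite and free over $\cO$, so it is $t_N$-adically complete, and we can define
\[
\varepsilon(x)=\sum_{j\ge0}\frac{(-t_N)^j}{j!}\,\xi_N^j(x),\qquad x\in\cB .
\]
The Leibniz rule shows that $\varepsilon$ is a ring homomorphism. It is the identity modulo $t_N$, and $\varepsilon(t_N)=0$ by \eqref{dual}. Hence it induces a section of $\cB\to\cB/t_N\cB$.

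The remaining derivations $\xi_k$ annihilate $t_N$. They descend to $\cB/t_N\cB$, where \eqref{dual} still holds. We repeat the construction for $t_{N-1},\dots,t_{m+1}$ and compose the sections.
\end{proof}

\begin{Rem}
Let $H=\Hdg(X)$. The idempotent of $\cB$ also acts on $H^*(X)\otimes\cO$, and it preserves the grading by $p-q$ of the Hodge decomposition. Each graded piece of its image is a free $\cO$-module. So, under the hypothesis of Theorem \ref{main}, the Hodge numbers of the atoms can be computed on $V$ as well.
\end{Rem}

\subsection{Further questions}

The theorem does not decide whether a factor splits when divisors fail to generate it. Both outcomes occur, and a criterion in terms of the small quantum connection would be useful. For the same reason, we cannot determine which isotropic Grassmannians have semisimple small quantum cohomology. What we do get, from the semisimplicity theorem of \cite{LLYZ}, is that the quantum cohomology of any flag variety $G/P$ becomes generically semisimple once it is deformed along a homogeneous set of ring generators.

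We also do not know whether the positivity assumptions in Theorem \ref{smallblowup}(3) below can be removed.

\section{Blow-ups and small quantum cohomology}

We now recall Iritani's theorem and turn to its small version. In this section $H=\Hdg(W)$ for every variety $W$. Let $\iota\colon Z\hookrightarrow X$ be a connected smooth subvariety of codimension $r\ge2$. Let $p\colon\tilde X\to X$ be its blow-up, with exceptional divisor $E$. We write the concatenation of partitions as a sum.

\subsection{Iritani's theorem}

Let $Q$ be the Novikov variable of $X$, let $q$ be a variable of degree $r-1$, and let $\tilde\tau$ denote linear coordinates on $\Hdg(\tilde X)$. Let $S$ be the ring of finite sums of homogeneous power series in $Q$ and $\tilde\tau$ with coefficients in $\C[q^{\pm1/(2r-2)}]$. We take curve classes modulo torsion, so $S$ is a domain. Map the Novikov monomials of $\tilde X$ and of $Z$ to
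\begin{equation}\label{novikov}
Q^{p_*\beta}q^{-E\cdot\beta}\qquad\text{and}\qquad Q^{\iota_*\beta}q^{-c_1(N_{Z/X})\cdot\beta/(r-1)},
\end{equation}
respectively. The first assignment is injective.

\begin{Thm}[{\cite[Corollary 1.2, Theorem 5.18]{Ir}}]\label{iritani}
There is a degree-preserving formal change of variables
\[
\tilde\tau\mapsto(\tau,\varsigma_1,\dots,\varsigma_{r-1})\in\bigl(\Hdg(X)\oplus\Hdg(Z)^{\oplus(r-1)}\bigr)\otimes S
\]
whose differential is an isomorphism of $S$-algebras
\[
(\Hdg(\tilde X)\otimes S,\star_{\tilde\tau})\cong(\Hdg(X)\otimes S,\star_\tau)\times\prod_{j=1}^{r-1}(\Hdg(Z)\otimes S,\star_{\varsigma_j}).
\]
\end{Thm}

Iritani states this for the full cohomology. It restricts to Hodge classes because it is equivariant for the Hodge group, see \cite[Section 5]{KKPY}. That fact is not needed when all even classes are Hodge classes, as in our semisimplicity results.

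Consider one factor on the right, belonging to $W=X$ or $W=Z$. Let $R^h$ be the ring of finite sums of homogeneous elements of the ring $R$ of $W$; it contains the structure constants of $W$. The factor is obtained by base change along a degree-preserving homomorphism
\[
\psi\colon R^h\to S .
\]
This map sends $t_i$ to the corresponding component of the parameter. It sends the Novikov monomial of $\beta$ to its prescribed image times $e^{\eta\cdot\beta}$, where $\eta$ is the component of the parameter in $H^2(W)$.

The next statement is the additivity of atoms from \cite{KKPY}, in our notation.

\begin{Cor}\label{bigadd}
$\lbig(\tilde X)=\lbig(X)+(r-1)\lbig(Z)$.
\end{Cor}

\begin{proof}
It suffices to show that each $\psi$ is injective. The change of variables has invertible Jacobian, so by the chain rule $\ker\psi$ is stable under all $\partial_i$. Suppose it contains $f=\sum f_\beta(t)Q^\beta\ne0$. The $f_\beta$ are polynomials, because the $t_i$ have negative degree. After differentiating, we may assume that some $f_{\beta_0}$ equals $1$. Applying a polynomial in the divisor derivations, we can keep this term and remove all others up to any given degree with respect to an ample class on $X$. Then $\psi(Q^{\beta_0})$ vanishes to every order in $Q$, which is absurd.
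\end{proof}

\subsection{The small blow-up formula}

The formula studied in \cite{BBS} is
\begin{equation}\label{small}
\lsm(\tilde X)=\lsm(X)+(r-1)\lsm(Z).
\end{equation}
The behaviour of the spectrum for surfaces was analysed earlier in \cite{GS}.

\begin{Thm}\label{smallblowup}
\begin{enumerate}
\item If $\dim X\le3$, then \eqref{small} holds.
\item If $N_1(Z)\to N_1(X)$ is injective, and $\Hdg(X)$ and $\Hdg(Z)$ are generated by divisors, then \eqref{small} holds.
\item If $N_1(Z)\to N_1(X)$ is injective, $c_1(X)$ is nef, and $c_1(Z)$ is the restriction of a nef class on $X$, then the left side of \eqref{small} refines the right side.
\end{enumerate}
In cases (1) and (2), the formula also holds for the naive atomic decompositions.
\end{Thm}

\begin{proof}
For (1) and (2), it is enough by Theorem \ref{main} and Corollary \ref{bigadd} to see that divisors generate the Hodge classes of all three varieties. In (1) this follows from the hard Lefschetz theorem. In (2), injectivity on curve classes means that restriction of rational divisor classes is surjective. So $\Hdg(X)\to\Hdg(Z)$ is surjective. By the classical blow-up formula, $\Hdg(\tilde X)$ is then spanned by the classes $E^k\cup p^*a$ with $a\in\Hdg(X)$.

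For (3) we extend the product over a divisor at infinity, defined by the difference of two gradings. Bayer \cite{Ba} used this method for the blow-up of a point. Set $\tilde\tau=0$, so that the left side of Theorem \ref{iritani} becomes the small quantum cohomology of $\tilde X$ over $S_0=S/(\tilde\tau)$. Fix a factor on the right, belonging to $W$, and a nef class $\omega$ on $X$ that restricts to $c_1(W)$. Give the monomials of $S_0$ the weight
\[
w(Q^\beta q^k)=\omega\cdot\beta-\deg(Q^\beta q^k).
\]
Let $T\subset S_0$ be the subring of series whose monomials all have weight $\ge0$. Those whose monomials all have positive weight form an ideal $\mathfrak p$. It is prime, because $T/\mathfrak p$ is the subring of $S_0$ of weight zero.

The Novikov monomials of $W$ have weight zero. Only effective classes $\beta$ occur in $S_0$, so an element of degree zero lies in $T$, and an element of negative degree lies in $\mathfrak p$. In particular $e^{\eta\cdot\beta}\in T$ and $\psi(t_i)\in\mathfrak p$. Hence our factor is defined over $T$, and modulo $\mathfrak p$ only the three-point invariants of $W$ contribute to it.

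The induced map $R^h/(t)\to T/\mathfrak p$ is injective. Indeed, different Novikov monomials of $W$ have different images, by the assumption on $N_1$. Each $e^{\eta\cdot\beta}$ is a non-zero constant plus terms of positive order in $Q$. So the terms of lowest ample degree in a non-zero series cannot cancel. The fibre at $\mathfrak p$ therefore has type $\lsm(W)$, and the generic fibre refines it.
\end{proof}

\subsection{A counterexample in dimension four}

The refinement in (3) can be strict.

\begin{Thm}\label{counter}
Let $X\subset\PP^6$ be a smooth intersection of two quadrics, and $Z\subset X$ a plane. Then $X$, $Z$ and $\tilde X$ are Fano and $N_1(Z)\to N_1(X)$ is injective, but both \eqref{small} and its naive version fail.
\end{Thm}

\begin{proof}
All cohomology classes of these varieties are algebraic. Beauville's presentation \cite{Be} gives $\lsm(X)=(9,1,1,1)$, see also \cite{BBS}, and $\lsm(Z)=(1,1,1)$. So the right side of \eqref{small} has seven parts, and that of the naive version has at most seven. We will find eight different eigenvalues of $c_1(\tilde X)\star$.

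Let $L$ be the pull-back of the hyperplane class, and $M=L-E$. The blow-up of $\PP^6$ along $Z$ is toric, with nef cone spanned by $L$ and $M$. Its toric divisors have the classes $L$ (three times), $L-M$ (once) and $M$ (four times). Inside it, $\tilde X$ is the complete intersection of two divisors of class $L+M$. Thus $c_1(\tilde X)=2L+M$ is ample.

Let $q_1,q_2$ be the Novikov variables dual to $L,M$, and put $[x]_k=\prod_{j\le k}(x+jz)/\prod_{j\le0}(x+jz)$. The $I$-function of $\tilde X$ is
\[
q_1^{L/z}q_2^{M/z}\sum_{a,b\ge0}q_1^aq_2^b\,\frac{[L+M]_{a+b}^2}{[L]_a^3\,[L-M]_{a-b}\,[M]_b^4}.
\]
The coefficient of $q_1^aq_2^b$ in the sum has degree $-2a-b$, and that of $q_2$ is divisible by $L-M$. So the sum is $1+O(z^{-2})$. By the mirror theorem \cite{Gi}, \cite[Section D]{CCGK}, the $I$-function equals the small $J$-function. With $\theta_i=zq_i\,\partial/\partial q_i$, it is annihilated by
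\[
\theta_1^3(\theta_1-\theta_2)-q_1(\theta_1+\theta_2+z)^2\quad\text{and}\quad\theta_2^4-q_2(\theta_1+\theta_2+z)^2(\theta_1-\theta_2).
\]
At $z=0$, such operators give relations in small quantum cohomology. Hence, at each point of its spectrum, the values $u,v$ of $L,M$ satisfy
\begin{equation}\label{rel}
u^3(u-v)=q_1(u+v)^2,\qquad v^4=q_2(u+v)^2(u-v).
\end{equation}

We claim that $(u,v)\ne(0,0)$ at some point. For degree reasons, only the class dual to $q_2$ contributes to the trace of $E\star$. The curves in this class are the fibres of $\pi\colon E\to Z$. They are unobstructed, and $E$ has degree $-1$ on them. If $j\colon E\to\tilde X$ is the inclusion, the coefficient of $q_2$ in $E\star$ is therefore $-j_*\pi^*\pi_*j^*$. Since $\pi_*j^*j_*\pi^*=-\mathrm{id}$ on $H^*(Z)$, we find $\tr(E\star)=3q_2\ne0$. This proves the claim.

At such a point, the first equation in \eqref{rel} forces $u\ne0$ and $u+v\ne0$. Put $x=v/u$. Eliminating $u$ gives
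\[
q_1x^8=q_2^2(1+x)^2(1-x)^3 .
\]
This polynomial is linear in $q_1$ with coprime coefficients, so it is irreducible over $\C(q_1,q_2)$. As $\tilde X$ is Fano, its small quantum cohomology is defined over this field. The Galois conjugates of our point thus yield eight different pairs $(u,v)$. By Lemma \ref{euler}, they yield eight different eigenvalues of $c_1(\tilde X)\star$.
\end{proof}

\subsection{Threefolds and semisimplicity}

\begin{Thm}\label{threefolds}
Let $X$ be a smooth projective threefold.
\begin{enumerate}
\item The parts of $\lsm(X)$ of size at least $3$ are birational invariants.
\item If $X$ is rational, then all parts are $1$ or $2$. The number of parts equal to $2$ is the number of indecomposable factors of the principally polarized intermediate Jacobian of $X$.
\item If $X$ is rational and $b_3(X)=0$, then its small quantum cohomology is generically semisimple, and $c_1(X)\star$ has simple spectrum.
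\end{enumerate}
\end{Thm}

\begin{proof}
By weak factorization \cite{AKMW}, birational smooth projective threefolds are joined by blow-ups and blow-downs along points and smooth curves, through projective varieties. A point has type $(1)$, a rational curve has type $(1,1)$, and a curve of positive genus has type $(2)$. So (1) follows from Theorem \ref{smallblowup}.

The type of $\PP^3$ is $(1,1,1,1)$, so both numbers in (2) vanish for $\PP^3$. Both increase by one when a curve of positive genus is blown up, and neither changes under the other blow-ups. For the intermediate Jacobian this is due to Clemens and Griffiths \cite{CG}. This proves (2), and (3) follows from it and Corollary \ref{smallbig}.
\end{proof}

Part (3) covers every Fano threefold with $b_3=0$, since these are rational by the classification \cite{IP}.

\begin{Thm}
For every $n\ge3$, the small quantum cohomology of $\Mbar_{0,n}$ is generically semisimple, and $c_1\star$ has simple spectrum.
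\end{Thm}

\begin{proof}
Keel \cite{Ke} showed that divisors generate the cohomology of $\Mbar_{0,n}$. He also obtained $\Mbar_{0,n+1}$ from $\Mbar_{0,n}\times\PP^1$ by successive blow-ups along centres isomorphic to $\Mbar_{0,a}\times\Mbar_{0,b}$, with $a,b<n$. The small quantum cohomology of a product is the tensor product of those of the factors. By induction and Theorem \ref{main}, these products have generically semisimple big quantum cohomology. Corollary \ref{bigadd} gives the same for $\Mbar_{0,n+1}$, and we apply Theorem \ref{main} once more.
\end{proof}

\subsection{Projective bundles}

For a vector bundle $F$ of rank $k$ on $X$, one has $\lbig(\PP(F))=k\,\lbig(X)$; see \cite{IK} and \cite[Section 5]{KKPY}. This gives a splitting principle for atoms.

\begin{Cor}
Assume that the Hodge classes of $X$ are algebraic. Then there are a tower of projective bundles $Y\to X$ and an integer $k\ge1$ such that $\lsm(Y)=k\,\lbig(X)$.
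\end{Cor}

\begin{proof}
Choose finitely many vector bundles whose Chern classes generate $\Hdg(X)$. Let $Y$ be the fibre product of their complete flag bundles. The first Chern classes of the tautological line bundles generate $\Hdg(Y)$, so Theorem \ref{main} applies to $Y$.
\end{proof}

\end{document}
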